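\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Gb}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

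\title{Essential Parabolic Structures:\\ Global and Local Lichnerowicz Theorems and Their Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the essential parabolic geometries of real rank one with no assumption on the curvature. Besides the homogeneous model, there is one explicit family, on nilpotent groups of step at most two. We also prove a local theorem, for arbitrary groups of germs of automorphisms fixing a point. It extends Frances' theorem on conformal vector fields to smooth CR, quaternionic contact and octonionic contact structures, as anticipated by Alt. Both theorems fail for every type of higher rank. In particular, we give closed, non-flat, essential, regular and normal geometries of real rank two.
\end{abstract}

\section{Introduction}

\subsection{Motivation from conformal and CR geometry}

A Riemannian conformal structure is essential if no metric in the class is invariant under the whole conformal group. By the Ferrand--Obata theorem, the round sphere and Euclidean space are the only examples \cite{Ferrand}. Webster \cite{Webster} and Schoen \cite{Schoen} found the counterpart for strictly pseudoconvex CR manifolds. Alt \cite{Alt} defined essentiality for all parabolic geometries, with scales in the place of metrics. From Frances' work on non-proper actions \cite{Fr07} he deduced the following.

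\begin{TheoremA}[Frances, Alt]
A connected, essential, regular parabolic geometry of real rank one is isomorphic to the model $G/P$ or to the complement of a point in it.
\end{TheoremA}

In conformal geometry there is also a local statement \cite{Fr12}. It does not follow from the global one, since vector fields need not be complete.

\begin{TheoremB}[Frances]
Let $X$ be a conformal vector field on a Riemannian manifold of dimension at least three, with $X(x)=0$. Either $X$ is inessential and generates a relatively compact flow on some neighborhood of $x$, or a neighborhood of $x$ is conformally flat.
\end{TheoremB}

Three questions arise. The first is whether regularity is needed in Theorem~A.

The second, raised in \cite{Alt}, is whether Theorem~B holds for the other rank one geometries. For real-analytic strictly pseudoconvex hypersurfaces, the group of germs of automorphisms at a non-spherical point is compact and linearizable \cite{Bel,Lob,KL}. \v{C}ap and Melnick \cite{CM} treat fixed points of higher order, and obtain a local theorem for real-analytic CR structures. Erickson \cite{Er26} treats such fixed points of globally defined automorphisms, by a method which does not use regularity. Groups of germs are wilder in the smooth category: Kim and Zaitsev \cite{KZ} showed that they need not be Lie groups.

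The third question concerns the rank. Following Frances \cite{Fr15}, Case, Curry and Matveev \cite{CCM}, and Erickson \cite{Er22}, Aldape \cite{Ald} constructed closed, non-flat, essential, regular normal geometries for every simple type of real rank at least three which admits non-flat regular normal geometries at all. These constructions use the rank assumption, and rank two is left open in \cite{Ald}.

\subsection{Organization of the text and summary of main results}

All objects are $C^\infty$, and all geometries have dimension at least two. In Section~\ref{s2} we fix notation and attach a homogeneous rank one geometry $N_\tau$ to each $\tau\in\Lambda^2\g_{-1}^*\otimes\g_{-2}$. It has constant curvature $\tau$, its base is a nilpotent group diffeomorphic to $\R^n$, and $N_0$ is $G/P$ minus a point. Section~\ref{s3} answers the first question.

\begin{Theorem}\label{global}
Let $(\Gb\to M,\omega)$ be any parabolic geometry of real rank one, with $M$ connected. It is essential if and only if it is isomorphic to $G/P$ or to some $N_\tau$. In particular, if it is essential and $M$ is compact, then it is isomorphic to $G/P$.
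\end{Theorem}

The geometry $N_\tau$ is regular only for $\tau=0$, so this contains Theorem~A. In Section~\ref{section4} we answer the second question, for whole groups of germs. The germs are not required to have a common domain. Below, $K_0$ is the maximal compact subgroup of $G_0$.

\begin{Theorem}\label{local}
Let $(\Gb\to M,\omega)$ be any parabolic geometry of real rank one, and let $\Hg$ be a group of germs of automorphisms fixing $x\in M$. Exactly one of the following holds.
\begin{enumerate}
\item[$(1)$] The holonomy of $\Hg$ is relatively compact in $P$. The group $\Hg$ preserves a germ of a scale, and in one chart centered at $x$ it acts linearly, through a subgroup of $K_0$.
\item[$(2)$] The group $\Hg$ preserves no germ of a scale, and a neighborhood of $x$ is isomorphic to an open subset of some $N_\tau$. If the geometry is regular, this neighborhood is flat.
\end{enumerate}
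\end{Theorem}

\begin{Corollary}\label{cor}
Let $X$ be an infinitesimal automorphism of a regular rank one geometry, with $X(x)=0$. Either $X$ is linearizable and inessential and generates a relatively compact flow on some neighborhood of $x$, or $X$ is essential on every neighborhood of $x$ and some neighborhood is flat.
\end{Corollary}

Theorem~\ref{local} also shows, for example, the following. If a smooth strictly pseudoconvex CR manifold of dimension $2n+1$ is not spherical on any neighborhood of $x$, then one chart conjugates all germs of CR automorphisms fixing $x$ into $U(n)$. This includes points where the curvature vanishes to infinite order.

Section~\ref{s5} shows that these theorems characterize rank one, and gives closed examples in rank two.

\begin{Theorem}\label{higher}
Let $G$ be connected and simple of real rank at least two, and let $P$ be a proper parabolic subgroup. There are regular geometries of type $(G,P)$ with nowhere vanishing curvature as follows.
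\begin{enumerate}
\item[$(i)$] There is one on $\R^n$, with a complete infinitesimal automorphism which is essential on every neighborhood of one of its zeros.
\item[$(ii)$] There is an essential one on a closed manifold, except possibly when the real rank is two and $P$ is maximal.
\item[$(iii)$] There is an essential and \emph{normal} one on a closed manifold if $P$ is minimal and $\g$ is one of the rank two algebras $\mathfrak{so}(2,n)$ $(n\ge3)$, $\mathfrak{so}(5,\C)$, $\mathfrak{sl}(3,\C)$, or the split or complex form of $G_2$.
\end{enumerate}
\end{Theorem}

We do not decide the exceptional case in $(ii)$. It contains the Lorentzian Lichnerowicz conjecture, for which see \cite{FM}. Nor do we decide whether normal examples exist for the remaining minimal parabolics of rank two.

\section{Essential automorphisms and rank one models}\label{s2}

\subsection{Background on parabolic geometries and scales}

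We use the notation of \cite{CS}. The group $G$ has finitely many components, its identity component is simple with finite center, and $P$ is the normalizer of $\p$. We have $\g=\g_-\oplus\g_0\oplus\p_+=\bigoplus_{|j|\le k}\g_j$, with grading element $E$ and Killing form $B$. Also $P=G_0P_+$, and we put $G_-=\exp\g_-$.

The curvature function $\kappa$ of $(\pi\colon\Gb\to M,\omega)$ takes values in $\W=\Lambda^2(\g/\p)^*\otimes\g$ and satisfies $\kappa(up)=p^{-1}\cdot\kappa(u)$. Its component in the eigenspace $\W_d$ of $E$ is written $\kappa_d$. The geometry is \emph{regular} if $\kappa_d=0$ for all $d\le0$.

An inner product on $\g$ defines, through $\omega$, a Riemannian metric on $\Gb$. We choose it so that the grading is orthogonal. The group $\Aut(\Gb,\omega)$ acts on $\Gb$ isometrically, freely and properly.

Let $\lambda\colon P\to\R_+$ be the character with derivative $B(E,\cdot)$. A \emph{scale} is a positive function $s$ on $\Gb$ with $s(up)=\lambda(p)^{-1}s(u)$. As in \cite{Alt}, an automorphism or infinitesimal automorphism is \emph{essential} if it preserves no scale. The geometry is essential if no scale is invariant under all of $\Aut(\Gb,\omega)$.

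If a germ $\Phi$ of an automorphism fixes $x=\pi(u)$, its \emph{holonomy} is the element $h\in P$ with $\Phi(u)=uh$. Changing $u$ conjugates the holonomy. An invariant scale determines an invariant exact Weyl structure \cite[Lemma~2.1]{Alt}. Computing holonomies at a frame in its image gives:
\begin{equation}\label{crit}
\text{if $\Hg$ preserves a germ of a scale, its holonomy is $P$-conjugate into $G_0\cap\ker\lambda$.}
\end{equation}

A form $\theta\in\Omega^1(N,\g)$ which is a coframe modulo $\p$ will be called a \emph{gauge}. It defines the Cartan connection $\Ad(p^{-1})\theta+p^{-1}dp$ on $N\times P$. If $\varphi$ is a diffeomorphism of $N$ and $h\in P$, then
\begin{equation}\label{gauge}
\varphi^*\theta=\Ad(h)\theta\quad\Longrightarrow\quad (y,p)\mapsto(\varphi(y),hp)\ \text{ is an automorphism.}
\end{equation}

Let $\exp(u,X)$ be the time one flow of $\hat X=\omega^{-1}(X)$, starting at $u$. Then $\exp(up,X)=\exp(u,\Ad(p)X)p$. For small $\xi\in\g_-$ put
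\[
\sigma_u(\xi)=\exp(u,\xi),\qquad \theta_u=\sigma_u^*\omega .
\]
The map $\pi\circ\sigma_u$ is the \emph{normal chart} at $u$. Automorphisms satisfy $\Phi\circ\sigma_u=\sigma_{\Phi(u)}$. If $R$ is the Euler field of $\g_-$, then $\theta_u(R)=\xi$.

\subsection{Definition and basic properties of the rank one models}

From here until Section~\ref{s5} the real rank is one. Then $k\le2$, and $G_0=K_0\times\{a_\eps\}_{\eps>0}$, where $\delta_\eps=\Ad(a_\eps)$ acts on $\g_j$ by $\eps^{-j}$. Moreover $\ker\lambda=K_0P_+$. All norms are chosen $K_0$-invariant.

The elements $a_\eps$ fix two points $o=eP$ and $\infty$ of the sphere $G/P$. The group $G_-$ is simply transitive on the complement of $\infty$, and $P_+$ is simply transitive on the complement of $o$. In the coordinate $y\mapsto\exp(y)\infty$, $y\in\p_+$, the group $P$ acts by affine maps, and $K_0P_+$ preserves Lebesgue measure. The stabilizers of points of $\p_+$ are the conjugates of $G_0$.

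Each nonzero $Y\in\g_{-j}$ belongs to an $\mathfrak{sl}_2$-triple $(Y^+,\frac2jE,Y)$ with $Y^+\in\g_j$ \cite[Proposition~6.52]{Knapp}. In particular, $\ad Y$ is injective on $\p_+$. For $j=k$, the element $w=\exp(-Y^+)\exp(Y)\exp(-Y^+)$ satisfies $\Ad(w)E=-E$ and $wo=\infty$. Conjugating its definition by $a_\eps$ gives
\begin{equation}\label{sl2}
\exp(\eps^{-k}Y)\,a_\eps^{-1}=\exp(\eps^kY^+)\,w\,a_\eps\exp(Y^+).
\end{equation}

We have $\W_d=0$ for $d<0$, and $\W_0=\Lambda^2\g_{-1}^*\otimes\g_{-2}$.

\begin{Definition}
For $\tau\in\W_0$, the bracket $[X,Y]_\tau=[X,Y]-\tau(X,Y)$ makes $\g_-$ a nilpotent Lie algebra of step at most two. Let $N_\tau$ be the corresponding simply connected group. Its geometry is given by the Maurer--Cartan form, which in exponential coordinates is the gauge
\[
\theta^\tau=d\xi-\tfrac12[\xi,d\xi]_\tau .
\]
\end{Definition}

Along this gauge the curvature is $\tau$. By \eqref{gauge}, left translations and the dilations $\delta_\eps$ are automorphisms. The dilations have holonomy $a_\eps$, so $N_\tau$ is essential by \eqref{crit}, and so is $G/P$. Deforming a bracket by a curvature tensor is a device used in \cite{KT}.

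\begin{Lemma}\label{proper}
Let $\tau_i$ lie in a compact subset of $\W_0\setminus\{0\}$, and let $Z_i\in\p_+$. If $\exp(Z_i)\cdot\tau_i$ is bounded, then so is $Z_i$. In particular, no nontrivial element of $P_+$ fixes a nonzero $\tau\in\W_0$.
\end{Lemma}

\begin{proof}
After passing to a subsequence, there are $X,Y\in\g_{-1}$ with $W_i=\tau_i(X,Y)\to W\ne0$. Since $P_+$ fixes $X$ and $Y$ modulo $\p$, we have $(\exp(Z_i)\cdot\tau_i)(X,Y)=\Ad(\exp Z_i)W_i$. Write $Z_i=Z_i'+Z_i''\in\g_1\oplus\g_2$. The components of this vector in $\g_{-1}$ and $\g_0$ are $[Z'_i,W_i]$ and $[Z_i'',W_i]+\frac12[Z'_i,[Z'_i,W_i]]$. As $\ad W$ is injective on $\p_+$, first $Z_i'$ and then $Z_i''$ is bounded. For the last claim, apply this to the powers of the element.
\end{proof}

The geometries $N_\tau$ appear when an arbitrary geometry is magnified.

\begin{Lemma}\label{zoom}
Let $u_i\to u$ in $\Gb$, let $\eps_i\to0$, and put $v_i=u_ia_{\eps_i}$ and $\tau=\kappa_0(u)$. On each bounded subset of $\g_-$, the map $\pi\circ\sigma_{v_i}$ is defined and is a chart for large $i$. Moreover $\theta_{v_i}\to\theta^\tau$ in $C^\infty_{\rm loc}(\g_-)$.
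\end{Lemma}

\begin{proof}
We have $\sigma_{ua_\eps}(\xi)=\sigma_u(\delta_\eps\xi)a_\eps$, which gives the first claim. Let $\theta^{l,j}_u$ be the $\g_l$-component of $\theta_u$ on directions in $\g_{-j}$. Then
\[
\theta^{l,j}_{ua_\eps}(\xi)=\eps^{l+j}\,\theta_u^{l,j}(\delta_\eps\xi).
\]
At the origin, $\theta_u$ is the inclusion $\g_-\to\g$. So the components with $l+j>0$ tend to zero, and those with $l+j=0$ tend to $d\xi$. The only other component is $\theta^{-2,1}$. It vanishes at the origin, and tends to its linear part in the $\g_{-1}$-variables, say $b(\xi_{-1},d\xi_{-1})$. These limits are locally uniform in $u$, with all derivatives. The identity $\theta(R)=\xi$ shows that $b$ is skew. The structure equation at the origin then gives $2b(X,Y)+[X,Y]=\tau(X,Y)$.
\end{proof}

\section{Lichnerowicz theorem without regularity}\label{s3}

By \cite[Proposition~3.2]{Alt}, the automorphism group of an essential parabolic geometry acts non-properly on $M$. That result makes no assumption on the curvature. We therefore assume in this section that $M$ is connected and that the action is not proper, and we show that the geometry is $G/P$ or some $N_\tau$.

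The first step produces contractions. The idea of moving the base point along a curve tangent to $\g_{-k}$ is due to Frances \cite{Fr07}.

\begin{Proposition}\label{contract}
There are automorphisms $\Phi_i$, convergent sequences $u_i$ and $u_i'$ in $\Gb$, and numbers $\eta_i\to0$ such that $\Phi_i(u_ia_{\eta_i})=u_i'$.
\end{Proposition}

\begin{proof}
We pass to subsequences freely. The action is proper on $\Gb$ but not on $M$. Hence there are $u_i\to u$ and $u_i'\to u'$ with $\Phi_i(u_i)=u_i'p_i$, where $p_i$ leaves every compact subset of $P$.

Bounded factors on either side of $p_i$ can be absorbed into $u_i$ and $u_i'$, and $\Phi_i$ can be replaced by its inverse. So we are done whenever $p_i$ equals an element of $\{a_\eps\}$ up to bounded factors. Absorbing a factor in $K_0$, we may write
\[
p_i=a_{\eps_i'}\exp(Z_i)\,a_{\eps_i}^{-1},\qquad Z_i\in\p_+,\quad \|Z_i\|\in\{0,1\}.
\]
If $Z_i=0$, or if $\eps_i$ or $\eps_i'$ is bounded below, then $p_i$ has the form just described. It remains to treat the case $\eps_i,\eps_i'\to0$ and $Z_i\to Z\neq0$.

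Choose $0\ne Y\in\g_{-k}$ so small that $\exp(u,\pm Y)$ are defined. The two arcs $\{\exp(\pm sY)o:0\le s\le\infty\}$ are smooth and compact by \eqref{sl2}, and they meet only at $o$ and $\infty$. The point $\exp(-Z)\infty$ is neither $o$ nor $\infty$. So, changing the sign of $Y$ if necessary, we may assume that the arc of $Y$ avoids it. For large $i$, the images of this arc under $\exp(Z_i)$ then lie in $G_-o\cong G_-$, and they have bounded length for a left-invariant metric on $G_-$. Now
\[
p_i\exp(tY)\,o=a_{\eps'_i}\exp(Z_i)\exp(t\eps_i^{-k}Y)\,o .
\]
We can therefore write $p_i\exp(tY)=c_i(t)r_i(t)$ for $t\in[0,1]$, with $c_i(t)\in G_-$ and $r_i(t)\in P$, and the length of $c_i$ is $O(\eps_i')$.

Put $\beta_i(t)=\Phi_i(\exp(u_i,tY))\,r_i(t)^{-1}$. Then $\beta_i(0)=u_i'$, and $\omega(\dot\beta_i)=c_i^{-1}\dot c_i$. Hence $\beta_i(1)\to u'$.

It remains to compute $r_i(1)$. By \eqref{sl2},
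\[
p_i\exp(Y)=a_{\eps'_i}\,g_i\,a_{\eps_i}\exp(Y^+),\qquad g_i=\exp(Z_i)\exp(\eps_i^kY^+)w\longrightarrow\exp(Z)w .
\]
The limit lies in $G_-P$, because $\exp(Z)\infty\ne\infty$. So $g_i\in G_-q_i$ with $q_i$ bounded in $P$, and
\[
r_i(1)=a_{\eps_i'}q_ia_{\eps_i}\exp(Y^+)=a_{\eps_i\eps_i'}\cdot\big(a_{\eps_i}^{-1}q_ia_{\eps_i}\big)\exp(Y^+).
\]
The factor after $a_{\eps_i\eps_i'}$ is bounded. Since $\Phi_i(\exp(u_i,Y))=\beta_i(1)r_i(1)$, the proposition follows.
\end{proof}

\begin{Proposition}\label{embed}
For some $\tau\in\W_0$, there is an isomorphism $\Psi$ of the geometry $N_\tau$ onto the restriction of $(\Gb,\omega)$ to an open set $V\subset M$.
\end{Proposition}

\begin{proof}
Take the sequences of Proposition~\ref{contract}, and put $\tau=\kappa_0(\lim u_i)$. Define
\[
\Psi_i(\xi,p)=\sigma_{u_i'}(\xi)\,p=\Phi_i\big(\sigma_{u_ia_{\eta_i}}(\xi)\big)p .
\]
By Lemma~\ref{zoom}, these are open embeddings of larger and larger parts of $\g_-\times P$. The forms $\Psi_i^*\omega$ converge in $C^\infty_{\rm loc}$ to the Cartan connection of $N_\tau$, and $\Psi_i(0,e)$ converges.

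Since $\Gb$ need not be complete, we check that the maps do not escape. Let $C\ni(0,e)$ be compact and connected, and let $C'$ be a compact neighborhood of $C$. For large $i$, the map $\Psi_i$ changes lengths in $C'$ by a factor at most two. So there is $r>0$ such that, for all $c\in C$, the $r$-ball about $\Psi_i(c)$ lies in $\Psi_i(C')$ and is relatively compact. If $\Psi_i(c)$ converges, the $r/2$-ball about its limit is therefore relatively compact. For large $i$ this ball contains $\Psi_i(c')$ for all $c'$ within distance $r/8$ of $c$. After finitely many such steps, a subsequence maps $C$ into one compact set.

By Arzel\`a--Ascoli and equivariance, a subsequence converges to a $P$-equivariant map $\Psi\colon\g_-\times P\to\Gb$. The forms $\Psi_i^*\omega$ determine the derivatives of $\Psi_i$, so the convergence is smooth and $\Psi$ preserves the Cartan connections. The induced map $N_\tau\to M$ is a local diffeomorphism and a locally uniform limit of open embeddings. It is therefore injective.
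\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
We have seen that $G/P$ and $N_\tau$ are essential. For the converse, take $\Psi$ and $V$ as in Proposition~\ref{embed}. Suppose $y\in\partial V$, and choose frames $v_i$ over $V$ converging to a frame over $y$. The normal charts at any such sequence of frames contain $y$ for large $i$.

Assume first that $\tau\ne0$. Write $v_i=\Psi(\xi_i,g_i\exp(-Z_i))$ with $g_i\in G_0$ and $Z_i\in\p_+$. Then $\kappa(v_i)=\exp(Z_i)\cdot(g_i^{-1}\cdot\tau)$ is bounded, and $G_0\cdot\tau=K_0\cdot\tau$ is compact. By Lemma~\ref{proper}, $Z_i$ is bounded. So a subsequence of the frames $\Psi(\xi_i,g_i)$ converges to a frame over $y$. But the normal charts at these frames stay in $V$, because left-invariant vector fields on $N_\tau$ are complete. This contradicts $y\notin V$. Hence $V=M$.

Now assume that $\tau=0$, and regard $\Psi$ as defined on $G_-P\subset G$. Choose a frame $v=\Psi(g)$ whose normal chart, on a ball $U\subset\g_-$, contains $y$. We have $\sigma_v(\xi)=\Psi(g\exp\xi)$, provided that $g\exp(t\xi)o\ne\infty$ for $t\in[0,1]$. Since $\xi\mapsto g\exp(\xi)o$ is injective, this fails at most on one ray, which is nowhere dense in $U$. So $V$ is dense near $y$, and the formula
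\[
\sigma_v(\xi)p\mapsto g\exp(\xi)p
\]
extends $\Psi^{-1}$ smoothly over a neighborhood of $y$. By continuity, the extension pulls the Maurer--Cartan form back to $\omega$.

It follows that $\overline V$ is open, so $\overline V=M$, and $\Psi^{-1}$ extends to a local isomorphism $M\to G/P$. This map is injective on a dense open set, hence injective. Its image contains $G/P\setminus\{\infty\}$.
\end{proof}

\section{Proof of local results}\label{section4}

Fix a frame $u$ over $x$, and let $\Lambda\subset P$ be the holonomy of $\Hg$ at $u$. The difficult case is that of an unbounded $\Lambda\subset K_0P_+$. It can happen that every element of such a group generates a bounded subgroup, so it is not enough to iterate a single germ. We follow a path in the group instead.

\subsection{Background results on unbounded holonomy}

The next lemma rests on the standard device of minimizing an energy.

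\begin{Lemma}\label{escape}
Let $\Lambda\subset K_0P_+$ be an unbounded subgroup. There are a finite set $S\subset\Lambda$, a quadratic polynomial $q\ge0$ on $\p_+$, and $c>0$ such that
\[
\max_{s\in S}q(s\cdot y)\ge q(y)+c\qquad\text{for all }y\in\p_+ .
\]
\end{Lemma}

\begin{proof}
The group $\Lambda$ has no fixed point in $\p_+$, since the stabilizers in $K_0P_+$ are compact. It acts by Euclidean isometries on $\p_+/\g_2\cong\g_1$. If this action has a fixed point, we conjugate it to the origin. Then $\Lambda$ acts on $\g_1\oplus\g_2$ by maps $(v,z)\mapsto(mv,mz+z_0)$ with $m\in K_0$, and it has no fixed point in $\g_2$. In both cases there is an equivariant affine map $\ell$ from $\p_+$ to a Euclidean space on which $\Lambda$ acts isometrically without fixed point.

Fixed sets are affine subspaces, so some finite set $S=S^{-1}$ has no common fixed point. Choose as origin a minimum of the quadratic polynomial $\sum_{s\in S}|s\zeta-\zeta|^2$, and write $s\zeta=m_s\zeta+b_s$. Minimality gives $\sum m_s^{-1}b_s=\sum b_s$. Since $b_{s^{-1}}=-m_s^{-1}b_s$, both sums vanish. Therefore
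\[
\sum_{s\in S}\big(|s\zeta|^2-|\zeta|^2\big)=\sum_{s\in S}|b_s|^2>0
\]
for all $\zeta$. Take $q=|\ell|^2$.
\end{proof}

\begin{Lemma}\label{jets}
Suppose that $\kappa\circ\sigma_u$ vanishes to infinite order at $0$. Identify a neighborhood of $x$ with a neighborhood of $o$ by $\pi\sigma_u(\xi)\mapsto\exp(\xi)o$. Then every germ of an automorphism fixing $x$ agrees with its holonomy to infinite order at $o$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the curvature form. The identity $\theta_u(R)=\xi$ and the structure equation give
\[
\mathcal L_R\theta_u=d\xi-[\xi,\theta_u]+\iota_R\sigma_u^*\Omega .
\]
The Maurer--Cartan form $\theta^0$ of $G_-$ satisfies the same equation with $\Omega=0$. So $\beta=\theta_u-\theta^0$ satisfies $\mathcal L_R\beta+[\xi,\beta]=0$ to infinite order. A lowest nonzero Taylor term $\beta_r$, with coefficients of degree $r$, would satisfy $(r+1)\beta_r=0$. Hence $\beta$ vanishes to infinite order.

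Thus, under $\sigma_u(\xi)p\mapsto\exp(\xi)p$, the form $\omega$ agrees with the Maurer--Cartan form of $G$ to infinite order along the fiber. The same is then true of the exponential maps at points of the fiber. A germ with holonomy $h$ is $\exp(uh,\cdot)\circ\exp(u,\cdot)^{-1}$, and left translation by $h$ is given by the same expression in $G$.
\end{proof}

\subsection{Holonomy and vanishing of the curvature}

As in Webster's work \cite{Webster}, we use the norm of the curvature as an invariant density. We need the argument for a slightly more general function.

\begin{Proposition}\label{vanish}
Suppose that $\Lambda\subset K_0P_+$ is unbounded, and that $\kappa\circ\sigma_u$ vanishes to infinite order at $0$. Let $F$ be a smooth $P$-equivariant $\W$-valued function over a neighborhood of $x$. Assume that $F_0(u)=0$ and that the germ of $F$ is $\Hg$-invariant. Then $F$ vanishes over a neighborhood of $x$.
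\end{Proposition}

\begin{proof}
Use the identification of Lemma~\ref{jets}, and pass to the coordinate $y\in\p_+$, in which $x$ lies at infinity. The change of coordinates $\xi\mapsto y$ commutes with every $\delta_\eps$. By homogeneity, $\|y\|$ lies between two negative powers of $\|\xi\|$ as $\xi\to0$. For the same reason, the derivatives of the change and of its inverse grow at most polynomially, and the Jacobian determinant of $y\mapsto\xi$ tends to zero at infinity.

Take $S$, $q$ and $c$ from Lemma~\ref{escape}, and let $\varphi_s$ represent the germ with holonomy $s\in S$. By Lemma~\ref{jets}, the difference $\varphi_s(y)-s\cdot y$ and its derivative are $O(\|y\|^{-N})$ for every $N$. So there is $\rho$ such that, for $\|y\|\ge\rho$,
\begin{equation}\label{est}
\max_{s\in S}q(\varphi_s(y))\ge q(y)+c/2,\qquad |\det D\varphi_s(y)|\le1+\|y\|^{-4}\quad(s\in S).
\end{equation}

We show by induction on $d\ge0$ that $F_d$ vanishes near $x$. Suppose that the components of lower degree do. Then $\nu=\|F_d\|^2$ is invariant under $K_0P_+$ and satisfies $\nu(va_\eps)=\eps^{2d}\nu(v)$.

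If $d=0$, then $\nu$ is a continuous function on the base which vanishes at $x$, and we put $f=\nu$. If $d>0$, let $\Delta=\dim\g_{-1}+2\dim\g_{-2}$. Then $\nu^{\Delta/2d}$ is a continuous volume density near $x$, and we let $f$ be its ratio to Lebesgue measure in $y$. In both cases $f(y)\to0$ as $y\to\infty$. After enlarging $\rho$, invariance and \eqref{est} give
\[
0\le f(y)\le(1+\|y\|^{-4})\,f(\varphi_s(y))\qquad(\|y\|\ge\rho,\ s\in S).
\]

Starting from $y_0$, define $y_{n+1}=\varphi_{s_n}(y_n)$, with $s_n$ attaining the maximum in \eqref{est}. This is possible as long as $\|y_n\|\ge\rho$, and it gives $q(y_n)\ge cn/2$. Since $q$ is quadratic,
\[
\|y_n\|^2\ge c'n-1
\]
for a constant $c'>0$ independent of $y_0$. So there is $n_0$, independent of $y_0$, after which the condition $\|y_n\|\ge\rho$ is automatic. It also holds for $n\le n_0$ if $y_0$ is close enough to $x$, since only finitely many compositions of the $\varphi_s$ occur and all of them fix $x$.

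For such $y_0$ the sequence is infinite, it tends to infinity, and $\sum\|y_n\|^{-4}<\infty$. Hence $f(y_0)\le C\lim f(y_n)=0$.
\end{proof}

The hypothesis on $\kappa$ turns out to be automatic. To see this, we apply Proposition~\ref{vanish} in the flat model.

\begin{Proposition}\label{flat}
If $\Lambda\subset K_0P_+$ is unbounded, then a neighborhood of $x$ is flat.
\end{Proposition}

\begin{proof}
Take a divergent sequence in $\Lambda$. We can choose $\eps_i\to0$ so that, along a subsequence, conjugating its $i$th term by $a_{\eps_i}^{-1}$ gives a sequence converging to $m\exp(Z)$, with $m\in K_0$ and $0\ne Z\in\p_+$.

Consider all limits of convergent sequences $a_{\eps_i}^{-1}h_ia_{\eps_i}$ with $h_i\in\Lambda$. They form a closed subgroup of $P$. Constant sequences show that this subgroup contains the $K_0$-component of every element of $\Lambda$. It therefore contains $m$, and hence $\exp(Z)$. So we may choose $h_i\in\Lambda$ with
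\[
h_i'=a_{\eps_i}^{-1}h_ia_{\eps_i}\longrightarrow\exp(Z).
\]
Put $u_i=ua_{\eps_i}$. An element of $\Hg$ maps $u_i$ to $u_ih_i'$, so
\begin{equation}\label{der}
(\hat X_1\cdots\hat X_r\kappa)(u_ih_i')=(\hat X_1\cdots\hat X_r\kappa)(u_i)\qquad(r\ge0,\ X_1,\dots,X_r\in\g).
\end{equation}
We have $\kappa(u_i)\to\kappa_0(u)$. The case $r=0$ shows that $\exp(Z)$ fixes $\kappa_0(u)$, so $\kappa_0(u)=0$ by Lemma~\ref{proper}.

Define $\Psi_i(\exp(\xi)p)=\sigma_{u_i}(\xi)p$. By Lemma~\ref{zoom}, $\Psi_i^*\omega$ converges in $C^\infty_{\rm loc}$ to the Maurer--Cartan form on $G_-P$. Suppose that the Taylor series of $\kappa\circ\sigma_u$ at $0$ is not zero. In
\[
\kappa(\sigma_{ua_\eps}(\xi))=\sum_d\eps^d\,\kappa_d(\sigma_u(\delta_\eps\xi)),
\]
let $\eps^\mu$ be the lowest power of $\eps$ occurring in the Taylor expansion. Then $\eps_i^{-\mu}\kappa\circ\Psi_i$ converges in $C^\infty_{\rm loc}$ to a $P$-equivariant function $F$ on $G_-P$. This function is a nonzero polynomial on $G_-$, and $F_0(e)=0$.

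Multiply \eqref{der} by $\eps_i^{-\mu}$ and pass to the limit. We find that all left-invariant derivatives of $F$ take the same value at $e$ and at $\exp(Z)$. As $F$ is real-analytic, its germ over $o$ is invariant under left translation by $\exp(Z)$. Apply Proposition~\ref{vanish} to $G/P$ and the group generated by $\exp(Z)$. It shows that $F$ vanishes near $o$, which is impossible for a nonzero polynomial.

So $\kappa\circ\sigma_u$ vanishes to infinite order. Now apply Proposition~\ref{vanish} on $M$, with $F=\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

Suppose that $\Lambda$ is relatively compact. By averaging, it fixes a point of $\p_+$, so after changing $u$ we have $\Lambda\subset K_0$. A germ $\Phi$ with holonomy $h$ satisfies
\[
\Phi(\sigma_u(\xi))=\sigma_u(\Ad(h)\xi)\,h .
\]
So all these germs are linear in the normal chart at $u$. They preserve the scale which equals $1$ on the image of $\sigma_u$. This is case $(1)$.

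Suppose that $\Lambda$ is unbounded. By \eqref{crit}, no germ of a scale is invariant. If $\Lambda\subset K_0P_+$, a neighborhood of $x$ is flat by Proposition~\ref{flat}, and so is isomorphic to an open subset of $N_0$.

Otherwise $\Lambda$ contains an element $h\in K_0a_\eps P_+$ with $\eps<1$. The linear part of its action on $\p_+$ has no eigenvalue of modulus one, so $h$ has a fixed point there. After changing $u$, we have $h=ma_\eps$ with $m\in K_0$. On a small ball $U\subset\g_-$, which $\Ad(h)$ maps into itself, we get
\[
\theta_u=\theta_{uh}=\Ad(h^{-1})\big(\Ad(h)^*\theta_u\big).
\]
Iterating gives $\theta_u=\theta_{uh^n}$ on $U$ for all $n$. Along a subsequence with $m^n\to e$, Lemma~\ref{zoom} gives $\theta_u=\theta^\tau$ on $U$, where $\tau=\kappa_0(u)$. If the geometry is regular, then $\tau=0$. \qed

\medskip
Corollary~\ref{cor} is the case in which $\Hg$ consists of the germs of the local flow of $X$. In case $(1)$, the field $X$ generates a one-parameter subgroup of $K_0$ in the normal chart, so its flow preserves small balls.

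\section{Essential structures in higher rank}\label{s5}

In this section $G$ is connected, simple, and of real rank at least two. Roots are restricted roots of a maximal split abelian subspace $\mathfrak a$, and parabolic subgroups are standard. We use two facts.
\begin{itemize}
\item If $0\ne f\in\g_\beta$ and $\langle\beta,\gamma\rangle>0$, then $\ad f$ is injective on $\g_{-\gamma}$. This follows from $\mathfrak{sl}_2$-theory.
\item If $H\in\mathfrak a$ is dominant and nonzero, then $B(E,H)>0$. Indeed, $\beta(E)\beta(H)\ge0$ for every root $\beta$, with strict inequality for the highest root.
\end{itemize}

\subsection{Deformations of the flat model}

Let $0\ne e\in\g_\alpha\subset\p_+$ and $0\ne f\in\g_\beta\subset\p$. Define $\psi\colon\g_-\to\p$ by $\psi=B(e,\cdot)f$. With $\theta^0$ the Maurer--Cartan form of $G_-$, consider the left-invariant gauge $\theta=\theta^0+\psi\circ\theta^0$. Its curvature is constant along the gauge:
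\begin{equation}\label{curv}
\kappa(X,Y)=[X,\psi Y]-[Y,\psi X]-\psi[X,Y].
\end{equation}
This has weight $\alpha+\beta$, so the geometry is regular. If $h\in G_0$ fixes $\psi$, then conjugation by $h$ is an automorphism, by \eqref{gauge}.

The curvature is nonzero provided that
\begin{equation}\label{nonzero}
\text{there is a root $\gamma\ne\alpha$ of $\p_+$ with $\langle\beta,\gamma\rangle>0$.}
\end{equation}
Indeed, take $X\in\g_{-\alpha}$ with $B(e,X)=1$, and $0\ne Y\in\g_{-\gamma}$. Then $\kappa(X,Y)=-[Y,f]\ne0$.

\begin{proof}[Proof of Theorem~\ref{higher}$(i)$]
Let $\alpha=\beta$ be a simple root of $\p_+$, and let $\alpha'$ be an adjacent simple root. The reflection of $\alpha'$ in $\alpha$ satisfies \eqref{nonzero}. Choose a dominant $H\ne0$ with $\alpha(H)=0$. Then $\exp(tH)$ fixes $\psi$, and acts on $G_-$ with holonomy $\exp(tH)\notin\ker\lambda$ at the identity, for $t\neq0$. Now apply \eqref{crit}.
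\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}$(ii)$ for $P$ maximal]
Here the rank is at least three, and we use a Hopf quotient, as in \cite{Fr15,Er22}. Let $\alpha$ be the simple root of $\p_+$. Let $\alpha'$ be adjacent to $\alpha$, and let $\alpha''$ be a third simple root, adjacent to one of these two. Take $\beta=-\alpha''$. Then $\gamma=\alpha+\alpha'$ satisfies \eqref{nonzero}.

Let $H_0\in\mathfrak a$ take the value $1$ on all simple roots. Let $H$ vanish on $\alpha$ and $\alpha''$, and take the value $1$ on the other simple roots. Both annihilate $\psi$. The element $\exp(H_0)$ contracts $G_-$, so the complement of the identity in $G_-$ has a closed quotient by it. The flow $\exp(tH)$ descends to this quotient. It fixes the points of $\exp(\g_{-\alpha})$ with holonomy $\exp(tH)$, so it is essential.
\end{proof}

\subsection{Correspondence spaces}

Let $P\subsetneq Q\subsetneq G$ be parabolic subgroups, and let $\theta$ be a gauge of type $(G,Q)$ on a closed manifold $N$. The Cartan connection on $N\times Q$ is also one of type $(G,P)$, over the closed manifold $N\times Q/P$. This is \v{C}ap's \emph{correspondence space}. It has the same curvature form, and it is normal if the original geometry is normal \cite[Proposition~2.4]{Cap}. From now on, $E$, $P_+$ and $\lambda$ refer to $P$.

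\begin{Lemma}\label{corr}
Let $\varphi^*\theta=\Ad(h)\theta$ with $h\in P$. Suppose that $\lambda(h)\ne1$, or that $\varphi$ has a fixed point and $h$ is a nontrivial element of $P_+$. Then the induced automorphism of the correspondence space is essential.
\end{Lemma}

\begin{proof}
An invariant scale $s$ would satisfy $s(\varphi(y),1)=\lambda(h)s(y,1)$ for all $y\in N$. As $N$ is compact, this forces $\lambda(h)=1$. In the second case there is a fixed point with holonomy $h$, and $h$ is not $P$-conjugate into $G_0$. This contradicts \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}$(ii)$ for $P$ not maximal]
Choose $Q$ as above, with grading $\g=\q_-\oplus\mathfrak l\oplus\q_+$. Apply the deformation to the type $(G,Q)$, taking $\alpha=\beta$ to be the highest root and $e=f$. There is a simple root $\alpha'$ with $\langle\alpha,\alpha'\rangle>0$. Both $\alpha'$ and $\alpha-\alpha'$ are roots having positive product with $\alpha$, and at least one is a root of $\q_+$. So \eqref{nonzero} holds.

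The algebra $\g$ has a basis with rational structure constants which contains a basis of each restricted root space \cite{Kam}. Let $Z$ be a basis vector in $\mathfrak l\cap\p_+$. A suitable multiple of the integer span of the basis of $\q_-$ exponentiates to a cocompact lattice $\Gamma\subset\exp\q_-$. This lattice is normalized by $h=\exp(nZ)$ for some integer $n>0$. The element $h$ fixes $e$, and hence fixes $\psi$. So Lemma~\ref{corr} applies to conjugation by $h$ on $N=\Gamma\backslash\exp\q_-$.

It remains to check regularity for $P$. The Levi factor of $Q$ moves $\psi$ within $\q_+\otimes\q_+$, where $E$ has positive eigenvalues. The expression \eqref{curv} is linear in $\psi$ and equivariant for this Levi factor. So the Levi orbit of $\kappa$ has positive degree. The group $\exp\q_+\subset P$ preserves positivity, so the whole $Q$-orbit has positive degree.
\end{proof}

\subsection{Normal examples in real rank two}

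\begin{proof}[Proof of Theorem~\ref{higher}$(iii)$]
Here $P$ is minimal and $Q$ is maximal. For the algebras listed, the Levi factor of $Q$ has just two roots $\pm\alpha$, so $E$ has eigenvalues at least $-1$ on $\q$. If the geometry on $N$ is torsion-free, meaning that its curvature takes values in $\q$, then the curvature has degree at least $1+1-1$ for $P$. The correspondence space is then regular. So it suffices to find normal, torsion-free gauges with nowhere vanishing curvature to which Lemma~\ref{corr} applies.

Let $\K$ be $\R$ or $\C$. Let $e_+,e_0,e_-$ be the standard basis of $\mathfrak{sl}(2,\K)$, and let $\Gamma_0\subset SL(2,\K)$ be a cocompact lattice. Put $a=\operatorname{diag}(\mu,\mu^{-1})$, where $\mu^2=(3+\sqrt5)/2$.

\smallskip\emph{The algebras $\mathfrak{so}(2,n)$ and $\mathfrak{so}(5,\C)$.}
Let $L=SL(2,\K)\times\R^{n-3}$, with $n=3$ if $\K=\C$. Give the first factor the left-invariant metric whose nonzero products are $\langle e_+,e_-\rangle=\langle e_0,e_0\rangle=1$, and give the second factor the Euclidean metric. We obtain a Lorentzian metric if $\K=\R$, and a holomorphic metric if $\K=\C$.

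The first factor has the same complexification as a non-round Berger sphere, so its Cotton tensor is nonzero. For $n>3$, the product is not conformally flat either, since the first factor does not have constant curvature. Put $\Gamma=\Gamma_0\times\mathbb Z^{n-3}$ and $\varphi(g,v)=(ga^{-1},v)$. This is an isometry, and its derivative in the left-invariant frame is the boost $\Ad(a)$.

\smallskip\emph{The algebras of type $G_2$.}
Let $L=SL(2,\K)\times\K^2$, and let $b_\pm$ be a basis of $\K^2$. The vectors $e_\pm+b_\pm$ span a left-invariant distribution $\mathcal D$. Their bracket is $e_0$, and $[e_0,e_\pm+b_\pm]=\pm2e_\pm$. So $\mathcal D$ has growth $(2,3,5)$.

If $\mathcal D$ were flat, the Lie algebra of $L$ would embed in $\g$. This is impossible: the centralizer of an $\mathfrak{sl}_2$ in complex $G_2$ is reductive of rank at most one, and so has no abelian subalgebra of dimension two.

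The map $A=\operatorname{diag}(\mu^2,\mu^{-2})$ is conjugate to an element of $SL(2,\mathbb Z)$, so it preserves a lattice $\Gamma_1\subset\K^2$. Put $\Gamma=\Gamma_0\times\Gamma_1$ and $\varphi(g,v)=(ga^{-1},Av)$. This map preserves $\mathcal D$, and multiplies $e_\pm+b_\pm$ by $\mu^{\pm2}$.

\smallskip
In both families, the normal Cartan connection is torsion-free (see \cite{CS} and \cite[Section~3.2]{Cap}). For $\K=\C$ we use the holomorphic normal connection, which is also normal as a real one. The orbit of a frame under $L$ gives a left-invariant gauge $\theta$, which descends to the closed manifold $N=\Gamma\backslash L$.

The map $\varphi$ descends as well. It is the composition of a left translation with an element of a one-parameter group of automorphisms of $L$ preserving the structure. Hence $\varphi^*\theta=\Ad(h)\theta$, where $h$ lies on a one-parameter subgroup of $Q$. For an adapted frame, the derivatives computed above give $h\in\exp(t\alpha^\vee)\exp\q_+\subset P$ with $t\ne0$. Since $\alpha(E)\ne0$, we get $\lambda(h)\ne1$.

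\smallskip\emph{The algebra $\mathfrak{sl}(3,\C)$.}
Index matrix units by $0,1,2$, and let $Q$ be the stabilizer of the $0$th coordinate line. On $N=(\C/\mathbb Z[i])^2$ put
\[
\theta=E_{10}\,dz_1+E_{20}\,dz_2+E_{21}\,e^{2\pi i\operatorname{Re}z_1}\,dz_1 .
\]
The curvature is $\pi i\,e^{2\pi i\operatorname{Re}z_1}E_{21}\,d\bar z_1\wedge dz_1$, which is nowhere zero and lies in $\q$. Under the Killing form, the real and imaginary parts of $dz_1$ correspond to elements of $\C E_{01}$. These commute with each other and with $\C E_{21}$, so the Kostant codifferential annihilates the curvature. Thus the geometry is normal.

The shear $\varphi(z_1,z_2)=(z_1,z_2+z_1)$ fixes the origin, and $\varphi^*\theta=\Ad(h)\theta$ with $h=\exp E_{21}$. Choose $P\subset Q$ so that $h\in P_+$, and apply Lemma~\ref{corr}.
\end{proof}

\begin{Remark}
For minimal $P$ there are other bundles of scales, with $E$ replaced by any element of $\mathfrak a$ on which no root vanishes. The proof shows that the examples in $(iii)$ are essential for all of them.
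\end{Remark}

\begin{Remark}
Without regularity, the exception in $(ii)$ shrinks to the $|1|$-graded types of rank two. Indeed, if $k\ge2$, the gauge $d\xi$ on $\g_-$ has the nonzero bracket of $\g_-$ as its curvature, and $G_0$ acts by automorphisms. Take the quotient of $\g_-\setminus\{0\}$ by $\exp(E)$. Any dominant $H\ne0$ which vanishes on a simple root of $\p_+$ then generates an essential flow, as in the Hopf construction above. So the compact case of Theorem~\ref{global}, too, depends on the rank being one.
\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{Ald} Aldape T., Failure of Lichnerowicz-type result in parabolic geometries of real rank at least $3$, arXiv:2509.12542.

\bibitem{Alt} Alt J., Essential parabolic structures and their infinitesimal automorphisms, \emph{SIGMA} \textbf{7} (2011), 039.

\bibitem{Bel} Beloshapka V.K., On the dimension of the group of automorphisms of an analytic hypersurface, \emph{Math. USSR-Izv.} \textbf{14} (1980), 223--245.

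\bibitem{Cap} \v{C}ap A., Correspondence spaces and twistor spaces for parabolic geometries, \emph{J. Reine Angew. Math.} \textbf{582} (2005), 143--172.

\bibitem{CM} \v{C}ap A., Melnick K., Essential Killing fields of parabolic geometries, \emph{Indiana Univ. Math. J.} \textbf{62} (2013), arXiv:1208.5510.

\bibitem{CS} \v{C}ap A., Slov\'ak J., \emph{Parabolic geometries I}, Math. Surveys Monogr., Vol.~154, Amer. Math. Soc., 2009.

\bibitem{CCM} Case J.S., Curry S.N., Matveev V.S., On the Lichnerowicz conjecture for CR manifolds with mixed signature, arXiv:1802.00083.

\bibitem{Er22} Erickson J.W., Higher rank parabolic geometries with essential automorphisms and nonvanishing curvature, arXiv:2202.08881.

\bibitem{Er26} Erickson J.W., Holonomy of parabolic geometries near isolated higher-order fixed points, \emph{SIGMA} \textbf{22} (2026), 084, arXiv:2406.05497.

\bibitem{Ferrand} Ferrand J., The action of conformal transformations on a Riemannian manifold, \emph{Math. Ann.} \textbf{304} (1996), 277--291.

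\bibitem{Fr07} Frances C., Sur le groupe d'automorphismes des g\'eom\'etries paraboliques de rang un, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{40} (2007), 741--764.

\bibitem{Fr12} Frances C., Local dynamics of conformal vector fields, \emph{Geom. Dedicata} \textbf{158} (2012), arXiv:0909.0044.

\bibitem{Fr15} Frances C., About pseudo-Riemannian Lichnerowicz conjecture, \emph{Transform. Groups} \textbf{20} (2015), arXiv:1211.0635.

\bibitem{FM} Frances C., Melnick K., The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds, arXiv:2108.07215.

\bibitem{Kam} Kammeyer H., An explicit rational structure for real semisimple Lie algebras, \emph{J. Lie Theory} \textbf{24} (2014), arXiv:1202.0451.

\bibitem{KZ} Kim S.-Y., Zaitsev D., Remarks on the rigidity of CR-manifolds, arXiv:math/0501395.

\bibitem{Knapp} Knapp A.W., \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

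\bibitem{KT} Kruglikov B., The D., The gap phenomenon in parabolic geometries, \emph{J. Reine Angew. Math.} \textbf{723} (2017), 153--215.

\bibitem{KL} Kruzhilin N.G., Loboda A.V., Linearization of local automorphisms of pseudoconvex surfaces, \emph{Soviet Math. Dokl.} \textbf{28} (1983), 70--72.

\bibitem{Lob} Loboda A.V., On local automorphisms of real-analytic hypersurfaces, \emph{Math. USSR-Izv.} \textbf{18} (1982), 537--559.

\bibitem{Schoen} Schoen R., On the conformal and CR automorphism groups, \emph{Geom. Funct. Anal.} \textbf{5} (1995), 464--481.

\bibitem{Webster} Webster S.M., On the transformation group of a real hypersurface, \emph{Trans. Amer. Math. Soc.} \textbf{231} (1977), 179--190.

\end{thebibliography}
\end{document}
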